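\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}^\theta}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\MT}{\mathbf{MT}\theta}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hq}{/\!\!/}

\title[Stability for framed, $r$-Spin and Pin surfaces]{Homological stability for
framed, $r$-Spin and Pin surfaces from arcs of fixed winding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Randal-Williams' homological stability theorems for the
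moduli spaces of framed, $r$-Spin and $\Pin^\pm$ surfaces. One argument treats all
of these structures, and it does not classify them up to diffeomorphism: we show
that a complex of arcs of fixed winding number is highly acyclic, and apply
Quillen's method.

All of the original stability ranges are recovered. For framings, and for $r$-Spin
structures with $r>2$, the slope improves from $1/3$ to $2/5$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Harer's stability theorem \cite{Harer} has analogues for Spin surfaces
\cite{HarerSpin, Bauer} and for non-orientable surfaces \cite{Wahl}, and
Randal-Williams \cite{RWFramed} has extended it to framed, $r$-Spin and $\Pin^\pm$
surfaces. His proof has two parts. The first is a general stability criterion
\cite{RWRes}, proved using resolutions of pairs of moduli spaces and a condition
called $k$-triviality. The second verifies the hypotheses of this criterion, by
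classifying each kind of structure up to diffeomorphism with an invariant of Arf
type and computing how the invariant behaves under gluing. Here we give a direct
proof which uses neither part. Its only substantial input is one that \cite{RWRes}
also needs: the connectivity of complexes of non-separating arcs on surfaces with
no tangential structure, due to Harer and Wahl.

\vspace{2ex}

Throughout, $\theta : B \to BO(2)$ is one of the following fibrations. For
$r \geq 2$, $\theta^r$ is induced by the $r$th power map
$U(1) \to U(1) \subset O(2)$ and describes $r$-Spin structures. The fibration
$\theta^0 : EO(2) \to BO(2)$ describes framings. Finally, $\theta^+$ and $\theta^-$
are induced by the double covers $\Pin^\pm(2) \to O(2)$ classified by $w_2$ and
$w_2+w_1^2$ respectively. Surfaces are compact and connected. We consider $\theta^r$
on the orientable surfaces $\Sigma_{g,b}$ and $\theta^\pm$ on the non-orientable
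surfaces $S_{n,b}$; the subscripts are the genus and the number of boundary circles.

\begin{defn}
A \emph{$\theta$-structure} on $F$ is a bundle map $TF \to \theta^*\gamma_2$. Write
$\Bun_\partial(F;\delta)$ for the space of those with a given restriction $\delta$
to $\partial F$. The \emph{moduli space} is the Borel construction
$$\M(F;\delta) := \Bun_\partial(F;\delta) \hq \Diff_\partial(F).$$
\end{defn}

We usually omit $\delta$. A boundary condition on a circle is \emph{trivial} if it
extends over a disc. Gluing on a surface with an arbitrary $\theta$-structure gives
\emph{stabilisation maps}
\begin{align*}
\alpha(g) &: \M(\Sigma_{g,b}) \to \M(\Sigma_{g+1,b-1}), &
\alpha(n) &: \M(S_{n,b}) \to \M(S_{n+2,b-1}),\\
\beta(g) &: \M(\Sigma_{g,b}) \to \M(\Sigma_{g,b+1}), &
\beta(n) &: \M(S_{n,b}) \to \M(S_{n,b+1}),\\
\gamma(g) &: \M(\Sigma_{g,b}) \to \M(\Sigma_{g,b-1}), &
\gamma(n) &: \M(S_{n,b}) \to \M(S_{n,b-1}),\\
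&& \mu(n) &: \M(S_{n,b}) \to \M(S_{n+1,b}).
\end{align*}
For $\alpha$ and $\beta$ we glue a pair of pants along two circles and along one
circle respectively, for $\gamma$ a disc, and for $\mu$ a two-holed projective
plane. Homology has integer coefficients.

\subsection{Framed and $r$-Spin surfaces}
We prove that $H_*(\mathcal{M}^{\theta^r}(\Sigma_{g,b};\delta))$ does not depend on
$g$, $b$ or $\delta$ for $5* \leq 2g-7$, provided the moduli space is non-empty.
Theorem \ref{thm:Spin} gives the range for each stabilisation map. These are the
ranges of \cite[Theorem 2.14]{RWFramed} for $r=2$, now obtained for every $r$; for
$r \neq 2$ that theorem has $6* \leq 2g-8$. For $r=2$ and one boundary circle,
Sierra \cite{Sierra} has reached slope $1/2$ using cellular $E_2$-algebras, and we
do not recover his range.

\subsection{$\Pin^\pm$ surfaces}
All four kinds of stabilisation map are homology isomorphisms for $4* \leq n-6$ in
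the $\Pin^+$ case, and for $5* \leq n-8$ in the $\Pin^-$ case. The full statement,
Theorem \ref{thm:Pin}, consists of the two theorems of \cite[\S 4.6]{RWFramed}.

\subsection{The method and its sources}
Each of $\alpha$, $\beta$ and $\mu$ attaches a band. It is therefore governed by a
complex $Z$ of arcs having the same winding number as the co-core of the band. By
comparing $Z$ with the complex in which winding numbers are unrestricted, we push
any homology class of $Z$ into the complement of four arcs. A neighbourhood of these
four arcs contains an arc of every winding number, and one such arc cones the class
off. Stability then follows in all degrees, including degree zero, and this is why
no Arf invariants appear.

The unrestricted complex is the disordered arc complex of Harr, Vistrup and Wahl
\cite{HVW}, from whom we also take the idea of treating $\alpha$ and $\beta$ as one
map. Its analogue for $\mu$ appears in \cite[Appendix A]{RWRes}, and our Proposition
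\ref{prop:D} follows the arguments of these two papers. Lemma \ref{lem:Bad} is a
homological form of the usual bad simplex argument (see \cite{HV}). The repeated
cutting in Proposition \ref{prop:Z} is modelled on the use of $k$-triviality in
\cite{RWRes}; the simplification comes from performing it in an arc complex rather
than on pairs of moduli spaces. Curves and arcs of prescribed winding number are
used in \cite{HarerSpin, CS}, and the Euclidean algorithm in a torus is used in
\cite{RWFramed}. The transfer of a stable range from $\mu$ to the other maps is from
\cite{Wahl}, and the method for closing the last boundary is from \cite{RWRes}.

\subsection{Guide}
Section \ref{sec:Arcs} contains the only calculation with $\theta$-structures.
Section \ref{sec:Complexes} proves that $Z$ is highly acyclic, and
\S\ref{sec:Stability} deduces the stability theorems. In \S\ref{sec:Applications} we
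identify the stable homology in the usual way, using \cite{GMTW}.

\section{Arcs on surfaces with $\theta$-structure}\label{sec:Arcs}

\subsection{Marked surfaces}

\begin{defn}
A \emph{marked surface} is a surface $F$ with two disjoint oriented intervals
$I_0, I_1 \subset \partial F$. If $F$ is orientable, we require that one orientation
of $F$ induces both. It has \emph{type $\beta$} if the intervals lie on different
circles, \emph{type $\alpha$} if they lie on one circle and orient it in the same
way, and \emph{type $\mu$} if they lie on one circle and orient it oppositely. Its
\emph{rank} is
$$\rho(F) := 1-\chi(F) - \#\{\text{boundary circles missing } I_0 \cup I_1\}.$$
\end{defn}

Thus $\Sigma_{g,b}$ has rank $2g$ in type $\alpha$ and $2g+1$ in type $\beta$, while
$S_{n,b}$ has rank $n$ in types $\alpha$ and $\mu$ and $n+1$ in type $\beta$. In type
$\mu$ we write $J$ for the interval formed by $I_0$, $I_1$ and the boundary segment
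joining their terminal points.

Unless we say otherwise, arcs run from $I_0$ to $I_1$, and isotopies may slide
endpoints within these intervals. Each interval gives a local orientation of $F$,
and an arc is \emph{coherent} if it transports one to the other. If $\sigma$ is a
collection of disjoint arcs then $F \setminus \sigma$ is the cut surface, marked by
the initial segments of $I_0$ and $I_1$. We call $\sigma$ \emph{admissible} if
$F \setminus \sigma$ is connected, and is non-orientable when $F$ is.

\begin{lem}\label{lem:Cut}
Let $a$ be an admissible arc. If $a$ is coherent then $F \setminus a$ has rank
$\rho(F)-1$, and has type $\beta$, $\alpha$ or $\mu$ according as $F$ has type
$\alpha$, $\beta$ or $\mu$. Otherwise $F \setminus a$ has type $\mu$.
\end{lem}
\begin{proof}
The arc divides each interval into an initial and a terminal segment. If it is
coherent, each of its sides joins the initial segment of one interval to the
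terminal segment of the other. If not, one side joins the two initial segments.
Following the boundary of $F \setminus a$ gives the types. It also shows, in the
coherent case, that every new circle contains a marked interval.
\end{proof}

Each of the maps $\alpha$, $\beta$, $\mu$ attaches a collar, which is a homotopy
equivalence on moduli spaces, and then a band. Let $F$ be the resulting surface and
$a$ the co-core of the band. Mark $F$ by intervals around the ends of $a$, oriented
so that $a$ is coherent. The map is now
\begin{equation}\label{eq:Band}
\M(F \setminus a) \lra \M(F),
\end{equation}
where $a$ is coherent and admissible, and the type of $F$ is the name of the map. We
call any map \eqref{eq:Band} a \emph{band map}.

A \emph{disordered system} is a sequence $\sigma$ of disjoint coherent arcs whose
endpoints occur in the given order along both $I_0$ and $I_1$. We say $\tau$
\emph{precedes} $\sigma$ if $(\tau,\sigma)$ is a disordered system. Let $U(\sigma)$
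be a regular neighbourhood of $\sigma$ together with the two subintervals spanned by
its endpoints. For $j$ arcs, $U(\sigma)$ is orientable of Euler characteristic
$2-j$. By Lemma \ref{lem:Cut} its type alternates with $j$, beginning with a disc of
type $\alpha$. So it is an annulus for $j=2$ and is $\Sigma_{1,2}$ for $j=4$, and in
both cases each arc joins the two boundary circles.

\subsection{The set of $\theta$-structures}\label{sec:Labels}
Let $\Fr$ be the total space of the frame bundle of $\theta^*\gamma_2$. It is the
homotopy fibre of $\theta$, so its components are $K(\bZ/r,1)$'s, where $\bZ/0=\bZ$
and we put $r=2$ for $\Pin^\pm$. As $\pi_1(B) \to \pi_1(BO(2))$ is injective, a full
rotation of a frame generates $\bZ/r$.

Suppose that $\partial F \neq \emptyset$. By obstruction theory
$\Bun_\partial(F;\delta)$ has contractible components, and at most one if $F$ is a
disc. Write $\Theta(F;\delta)$ for its set of components. The group
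$\Diff_\partial(F)$ also has contractible components \cite{Gramain}. So, with
$\Gamma(F) := \pi_0(\Diff_\partial(F))$,
\begin{equation}\label{eq:Groupoid}
\M(F;\delta) \simeq \Theta(F;\delta) \hq \Gamma(F).
\end{equation}

Let $F$ be marked. We may take $\delta$ to be constant along each interval. A
coherent arc $a$ is framed by its tangent and normal vectors, so a $\theta$-structure
$\xi$ restricts along $a$ to a path in $\Fr$ whose endpoints depend only on $\delta$.
The homotopy classes of such paths form a $\bZ/r$-torsor. After choosing any origin
we obtain the \emph{label} $w_\xi(a) \in \bZ/r$, which is invariant under the
diagonal action of $\Gamma(F)$ on pairs $(\xi,a)$. Restriction of $\theta$-structures
to a disordered system $\sigma$ is a fibration whose base has contractible
components. Hence
\begin{equation}\label{eq:Restrict}
\{\xi \in \Theta(F;\delta) \mid w_\xi(a)=0 \text{ for all } a \in \sigma\}
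\cong \Theta(F \setminus \sigma;\delta_\sigma),
\end{equation}
where $\delta_\sigma$ is given by $\delta$ and by the structure of label $0$ along
each arc.

Similarly, a two-sided curve $c$ has a \emph{winding number} $\omega(c) \in \bZ/r$,
whose sign depends on orientations. On an orientable subsurface with boundary the
map to $B$ is trivial on $\pi_1$, hence null-homotopic, so there $\xi$ is homotopic
to a structure induced by a framing. Then $\omega$ is the ordinary winding number
modulo $r$, and so is $w_\xi$ up to an additive constant. In such a subsurface we
therefore have two classical rules \cite{HJ}.
\begin{enumerate}[(W1)]
\item The Dehn twist $T_c$ changes the label of an arc $a$, or the winding number of
a curve $a$, by $\langle a, c\rangle\, \omega(c)$.
\item The winding numbers of the oriented boundary curves of a subsurface $P$ sum to
$\chi(P)$.
\end{enumerate}

\subsection{Changing the label of an arc}

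\begin{lem}\label{lem:Label}
Let $\sigma=(a_1, \ldots, a_h)$ be a disordered system, not necessarily admissible,
on a marked surface $F$ with $\theta$-structure $\xi$. Suppose either that $h=4$, or
that $h=3$, $\theta=\theta^+$ and $F$ has type $\mu$. Then there is a
$\phi \in \Gamma(F)$ with $w_\xi(\phi a_1)=0$ which fixes every system preceding
$\sigma$.
\end{lem}
\begin{proof}
We first find disjoint two-sided curves $c$ and $x$, joined by an embedded path $e$,
such that $c$ crosses $a_1$ once, $x \cup e$ misses $a_1$, and $\omega(x)=0$.

If $h=4$, let $c$ be parallel to a boundary circle of $U(\sigma) \cong \Sigma_{1,2}$.
One component of the complement of $a_1 \cup c$ in $U(\sigma)$ is a one-holed torus.
Take two curves in it which meet once, with winding numbers $s$ and $t$. By (W1),
twisting one about the other replaces $(s,t)$ by $(s \pm t, t)$ or $(s, t \pm s)$.
The Euclidean algorithm therefore produces a curve $x$ with $\omega(x)=0$. We choose
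$e$ in the same torus.

If $h=3$, let $c$ be the core of the annulus $U(a_1,a_2)$. Closing up $a_3$ along
$J$ gives a one-sided curve. Let $x$ bound a M\"obius band around it, and let $e$ run
alongside $I_0$. If $\omega(x)$ were $1 \in \bZ/2$, the structure on this band would
extend over a disc to a $\Pin^+$-structure on $\bR P^2$. As $w_2(\bR P^2) \neq 0$, we
have $\omega(x)=0$.

In either case a regular neighbourhood $P$ of $c \cup e \cup x$ is a pair of pants.
Its oriented boundary consists of copies of $c$ and $x$ and a third curve $y$, and
(W2) gives $\omega(c)+\omega(y)=-1$. The arc $a_1$ crosses $P$ once, between $c$ and
$y$, so $P \cup a_1$ has an orientable neighbourhood and
$\langle a_1,c\rangle = -\langle a_1,y\rangle = \epsilon$ with $\epsilon=\pm 1$. By
(W1),
$$w_\xi\big(T_c^j T_y^{-j} a_1\big)
= w_\xi(a_1) + j\epsilon\,(\omega(c)+\omega(y)) = w_\xi(a_1) - j\epsilon,$$
which is zero for a suitable $j$. Any system preceding $\sigma$ can be isotoped off
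$P$, so we take $\phi = T_c^jT_y^{-j}$.
\end{proof}

\section{Complexes of arcs}\label{sec:Complexes}

For a marked surface $F$ with $\theta$-structure $\xi$ we define simplicial complexes
$$Z(F,\xi) \subset D(F) \subset A(F).$$
The simplices of $D(F)$ are the isotopy classes of admissible disordered systems, and
$Z(F,\xi)$ is the full subcomplex on the arcs of label $0$. In types $\alpha$ and
$\beta$, the simplices of $A(F)$ are the isotopy classes of all admissible
collections of disjoint arcs from $I_0$ to $I_1$. In type $\mu$, they are the isotopy
classes of admissible collections of disjoint one-sided arcs with both ends on $J$.
Here $D(F)$ consists of the collections whose pairs of endpoints are nested, and
$F \setminus \sigma$ is marked by the two end segments of $J$.

\begin{thm}[Harer \cite{Harer}, Wahl {\cite[Theorems 3.2 and 3.3]{Wahl}}]
\label{thm:A}
The complex $A(F)$ is $(\rho(F)-2)$-connected if $F$ is orientable, and
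$(\rho(F)-3)$-connected if not.
\end{thm}

In the notation of \cite{Wahl}, $A(F)$ is $BX(F,\Delta_0,\Delta_1)$,
$\mathcal{G}(F,\Delta_0,\Delta_1)$ or $\mathcal{G}(F,\vec{\Delta})$, with each of
$\Delta_0$, $\Delta_1$, $\vec{\Delta}$ a single point.

\subsection{Bad simplices}
Let $(K,L)$ stand for either $(A,D)$ or $(D,Z)$. An arc of a simplex of $K(F)$ is
\emph{leading} if it is a vertex of $L(F)$ and its endpoints come first on both $I_0$
and $I_1$ (in type $\mu$: are the outermost two on $J$). A non-empty simplex is
\emph{bad} if it has no leading arc. We use the convention that
$\rH_{-1}(\emptyset)=\bZ$.

\begin{lem}\label{lem:Bad}
Suppose that $\rH_k(K(F))=0$, and that $\rH_{k-p}(L(F \setminus \sigma))=0$ for every
bad $p$-simplex $\sigma$ with $p \geq 1$. Then $\rH_k(L(F))$ is generated by the
images of the groups $\rH_k(L(F \setminus v))$, for $v$ a bad vertex.
\end{lem}
\begin{proof}
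Strip off leading arcs for as long as possible. This writes each simplex outside
$L(F)$ uniquely as $\tau \sqcup \sigma$, with $\sigma$ bad and $\tau$ a possibly empty
simplex of $L(F \setminus \sigma)$, and every such pair occurs. Deleting an arc of
$\tau$ leaves the bad part unchanged, and deleting an arc of $\sigma$ makes it
smaller. So the simplices whose bad part has at most $p+1$ arcs form a subcomplex
$K_p$, with $K_{-1}=L(F)$, and
$$H_{k+1}(K_p, K_{p-1}) \cong
\bigoplus_{\sigma \text{ bad},\ \dim \sigma=p} \rH_{k-p}(L(F \setminus \sigma)).$$
These groups vanish for $p \geq 1$, so $\rH_k(K_0)$ injects into $\rH_k(K(F))=0$.
Hence the connecting map $H_{k+1}(K_0, K_{-1}) \to \rH_k(L(F))$ is onto. It is the
sum of the maps induced by the inclusions $L(F \setminus v) \subset L(F)$.
\end{proof}

\subsection{Disordered arcs}

\begin{prop}\label{prop:D}
We have $\rH_k(D(F))=0$ if $\rho(F) \geq 3k+6$, or if $F$ has type $\mu$ and
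$\rho(F) \geq 3k+5$.
\end{prop}
\begin{proof}
We claim that every $p$-simplex $\sigma$ of $A(F)$ satisfies
\begin{equation}\label{eq:Drop}
\rho(F \setminus \sigma) \geq \rho(F)-2p-1.
\end{equation}
In type $\mu$ the cut surface again has type $\mu$, and rank is genus. The first cut
lowers the genus by one, and each further cut by at most two. In types $\alpha$ and
$\beta$, cutting raises $\chi$ by $p+1$, so we must see that at most $p$ unmarked
circles are created. Each new circle contains a side of an arc, and hence one of the
$p+2$ segments into which $I_0$ is cut. The first segment is marked, and the last is
followed along $\partial F$ by a marked interval. This leaves at most $p$, proving the
claim.

Now let $k \geq -1$, induct on the rank, and apply Lemma \ref{lem:Bad} to $(A,D)$.
Theorem \ref{thm:A} gives $\rH_k(A(F))=0$. For $p \geq 1$ we have $2p+1 \leq 3p$, so
\eqref{eq:Drop} and induction give $\rH_{k-p}(D(F \setminus \sigma))=0$. In type $\mu$
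there are no bad vertices. In the other types a bad vertex $v$ is an incoherent arc.
Then $F \setminus v$ has type $\mu$ and rank at least $3k+5$, so
$\rH_k(D(F \setminus v))=0$ too.
\end{proof}

\subsection{Arcs of label zero}
Define $N(k) := (h+1)(k+1)+d$, where
$$(h,d) := \begin{cases}
(4,4) & \text{if $F$ is orientable, or if $\theta=\theta^-$ and $F$ has type $\mu$,}\\
(3,3) & \text{if $\theta=\theta^+$ and $F$ has type $\mu$,}\\
(4,6) & \text{if $F$ is non-orientable of type $\alpha$ or $\beta$.}
\end{cases}$$
By Lemma \ref{lem:Cut}, cutting along a $p$-simplex of $D(F)$ preserves $(h,d)$ and
lowers the rank by exactly $p+1$.

\begin{prop}\label{prop:Z}
If $\rho(F) \geq N(k)$ then $\rH_k(Z(F,\xi))=0$, for every $\xi$ and every choice of
origin for the labels.
\end{prop}
\begin{proof}
We induct on $k$, omitting $\xi$ and its restrictions from the notation.

Let $k=-1$, so $\rho(F) \geq d$. There is a disordered system $(a_1, \ldots, a_h)$
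with $a_1$ admissible. Indeed, in type $\mu$ we take nested arcs through $h$
crosscaps. In the other types we cut four times, using that $D$ is non-empty in rank
at least $1$ for orientable surfaces, and in rank at least $3$ in general by
Proposition \ref{prop:D}. The arc $\phi a_1$ of Lemma \ref{lem:Label} is then a vertex
of $Z(F)$.

Let $k \geq 0$, and let $F'$ be obtained from $F$ by cutting along an admissible
disordered system of at most $h-1$ arcs. Then
$$\rho(F') \geq N(k)-h+1 \geq (h+1)(k+1)+1.$$
This is at least $5k+6$ if $h=4$, and at least $4k+5$ if $h=3$, when the type is
$\mu$. So $\rH_k(D(F'))=0$ by Proposition \ref{prop:D}. If $\sigma$ is a $p$-simplex
of $D(F')$ with $p \geq 1$, then
$$\rho(F' \setminus \sigma) \geq N(k)-h-p \geq N(k)-(h+1)p = N(k-p),$$
so $\rH_{k-p}(Z(F' \setminus \sigma))=0$ by induction. Thus Lemma \ref{lem:Bad}
applies to $(D,Z)$ on every such $F'$.

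Applying it $h$ times, we find that $\rH_k(Z(F))$ is generated by the images of the
groups $\rH_k(Z(F \setminus \sigma))$, where $\sigma=(a_1, \ldots, a_h)$ is a simplex
of $D(F)$. Choose $\phi$ for $\sigma$ as in Lemma \ref{lem:Label}. For each simplex
$\tau$ of $Z(F \setminus \sigma)$, the system $(\tau, \phi a_1) = \phi(\tau, a_1)$ is a
simplex of $D(F)$ all of whose labels are zero. So $Z(F \setminus \sigma)$ lies in the
star of the vertex $\phi a_1$ of $Z(F)$, and its reduced homology maps to zero.
\end{proof}

\section{Homological stability}\label{sec:Stability}

\subsection{Attaching a band}

\begin{prop}\label{prop:Band}
If $k \geq -1$ and $\rho(F) \geq N(k)$, then every band map
$\M(F \setminus a) \to \M(F)$ is a homology isomorphism in degrees at most $k$ and an
epimorphism in degree $k+1$.
\end{prop}
\begin{proof}
We induct on the rank. Choose the origin for labels so that the given structure on
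the band has label $0$ along $a$. Let $X_{-1}:=\Theta(F;\delta)$, and let $X_p$ be the
set of pairs $(\xi,\sigma)$ with $\xi \in X_{-1}$ and $\sigma$ a $p$-simplex of
$Z(F,\xi)$. Arcs in a simplex are ordered, so this is an augmented semi-simplicial
$\Gamma(F)$-set. By Proposition \ref{prop:Z} its augmented chain complex is exact in
degrees at most $k$. We obtain a spectral sequence
$$E^1_{p,q} = H_q(\Gamma(F);\bZ[X_p]), \quad p \geq -1,
\qquad\text{with } E^\infty_{p,q}=0 \text{ for } p+q \leq k.$$

Any two $p$-simplices of $D(F)$ have cut surfaces with the same Euler characteristic,
orientability and pattern of boundary circles. By the classification of surfaces
$\Gamma(F)$ therefore acts transitively on them. The stabiliser of
$\sigma=(a_0, \ldots, a_p)$ is $\Gamma(F \setminus \sigma)$, by isotopy extension and
the contractibility of the components of spaces of arcs \cite{Gramain}. Shapiro's
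lemma, \eqref{eq:Groupoid} and \eqref{eq:Restrict} now give
$$E^1_{p,q} \cong H_q(\M(F \setminus \sigma;\delta_\sigma)).$$
The face map $d_0$ induces the band map which reglues $a_0$, and whose target has
rank $\rho(F)-p$. For $p=0$ this is the map we are studying.

All face maps agree on homology. To see this, let $t$ be the Dehn twist of the annulus
$U(a_i,a_{i+1})$ which takes $a_i$ to $a_{i+1}$. It takes $d_{i+1}\sigma$ to
$d_i\sigma$, and it commutes with $\Gamma(F \setminus \sigma)$, whose elements can be
made the identity on this annulus. It also fixes every $\xi$ in the set
\eqref{eq:Restrict}: the structures $\xi$ and $t^*\xi$ agree outside the annulus, both
give $a_i$ the label $0$, and $a_i$ cuts the annulus into a disc. Hence $t$ is a
natural isomorphism between the two maps of action groupoids given by $d_{i+1}$ and
$d_i$. It follows that $d^1 : E^1_{p,q} \to E^1_{p-1,q}$ is zero for $p$ odd, and is
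induced by a band map for $p$ even.

We claim that $E^2_{p,q}=0$ if $p \geq 1$ and $p+q \leq k+1$. For $p$ odd, the surface
$F \setminus \sigma$ has rank
$$\rho(F)-p-1 \geq N(k)-(h+1)p \geq N(q-1).$$
In particular $D(F \setminus \sigma)$ is non-empty, and $E^2_{p,q}$ is the cokernel in
degree $q$ of a band map into this surface. For $p$ even, $E^2_{p,q}$ is the kernel in
degree $q$ of a band map into a surface of rank
$$\rho(F)-p \geq N(k)-(h+1)(p-1) \geq N(q).$$
In both cases it vanishes by induction.

So no higher differential hits $E^2_{-1,q}$ for $q \leq k+1$, or $E^2_{0,q}$ for
$q \leq k$, and these groups must be zero. They are the cokernel and the kernel of our
map in degree $q$.
\end{proof}

\subsection{Gluing in a disc}

\begin{lem}\label{lem:Split}
A map $\beta$ which creates a trivial boundary condition is split injective on
homology. A map $\gamma$ with $b \geq 2$ is split surjective on homology, and is
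bijective in any degree in which all maps $\beta$ of that genus are surjective.
\end{lem}
\begin{proof}
If $\beta$ creates a trivial boundary condition and $\gamma$ fills it in, then
$\gamma \circ \beta$ glues on an annulus and so is a homotopy equivalence. Every
$\gamma$ with $b \geq 2$ arises in this way: to obtain the pair of pants, remove a copy
of the given $\theta$-disc from a collar of another boundary circle.
\end{proof}

\begin{lem}\label{lem:Closed}
Fix the genus, and suppose that all maps $\gamma$ with $b \geq 2$ are homology
isomorphisms in degrees at most $k$. Then those with $b=1$ are isomorphisms in degrees
at most $k$ and epimorphisms in degree $k+1$.
\end{lem}
\begin{proof}
Fix a point $* \in \Fr$. For a surface $W$, possibly closed, let
$Y_{-1}(W):=\Bun_\partial(W;\delta)$. A point of $Y_p(W)$ consists of an
$\ell \in Y_{-1}(W)$, distinct interior points $x_0, \ldots, x_p$, a frame $f_i$ at each
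$x_i$, and a path in $\Fr$ from each $\ell(f_i)$ to $*$.

We use \cite[Theorem 6.2]{GRW}, in the following form. Let $Y_0 \to Y_{-1}$ be a
surjective fibration, and let $Y_p$ consist of the $(p+1)$-tuples in a fibre which are
pairwise related by some open relation. If for each finite subset of a fibre some point
of that fibre is related to all its members, then $|Y_\bullet| \to Y_{-1}$ is a weak
equivalence. Our relation is that the points $x_i$ are distinct, so the hypotheses
hold, and $|Y_\bullet(W) \hq \Diff_\partial(W)| \simeq \M(W)$.

The framed configurations occurring in $Y_p(W)$ form a single
$\Diff_\partial(W)$-orbit. (For $\theta^r$, the paths force all frames to be equally
oriented with respect to $\ell$.) Let $W_p$ be the complement of $p+1$ small discs about
one such configuration. Its stabiliser is equivalent to $\Diff_\partial(W_p)$. The fibre
of $Y_p(W)$ over it is the homotopy fibre of $Y_{-1}(W) \to \Fr^{p+1}$, which is
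equivalent to the space of $\theta$-structures on $W_p$ with fixed trivial conditions
on the new boundary circles. Thus $Y_p(W) \hq \Diff_\partial(W) \simeq \M(W_p)$.

Now let $W$ have one boundary circle, filled in by a $\theta$-disc to give
$\overline{W}$. Gluing in the disc gives a map of semi-simplicial spaces which in
degree $p$ is a map $\gamma : \M(W_p) \to \M(\overline{W}_p)$ with $b=p+2$. By
hypothesis and Lemma \ref{lem:Split}, the relative homology of each of these maps
vanishes in degrees at most $k+1$. The skeletal filtration shows that the same holds
for $\M(W) \to \M(\overline{W})$.
\end{proof}

\subsection{Framed and $r$-Spin surfaces}

\begin{thm}\label{thm:Spin}
Let $r=0$ or $r \geq 2$. On the homology of the spaces
$\mathcal{M}^{\theta^r}(\Sigma_{g,b})$:
\begin{enumerate}[(i)]
\item every $\alpha(g)$ is surjective for $5* \leq 2g-2$ and bijective for
$5* \leq 2g-7$;
\item every $\beta(g)$ is surjective for $5* \leq 2g-3$ and bijective for
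$5* \leq 2g-8$, and it is split injective in every degree if it creates a trivial
boundary condition;
\item every $\gamma(g)$ is bijective for $5* \leq 2g-3$; it is split surjective in
every degree when $b \geq 2$, and surjective for $5* \leq 2g+2$ when $b=1$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{prop:Band} a band map is surjective in degree $q$ if its target has
rank at least $5q+4$, and bijective if this rank is at least $5q+9$. The targets of
$\alpha(g)$ and $\beta(g)$ have ranks $2g+2$ and $2g+1$. The remaining claims follow
from Lemmas \ref{lem:Split} and \ref{lem:Closed}.
\end{proof}

\subsection{$\Pin^\pm$ surfaces}

\begin{thm}\label{thm:Pin}
Put $h=3$ for $\Pin^+$ and $h=4$ for $\Pin^-$. On the homology of the spaces
$\mathcal{M}^{\theta^\pm}(S_{n,b})$:
\begin{enumerate}[(i)]
\item every $\alpha(n)$, $\beta(n)$, $\gamma(n)$ and $\mu(n)$ is bijective for
$(h+1)* \leq n-2h$;
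\item every $\mu(n)$, and every $\gamma(n)$ with $b=1$, is surjective for
$(h+1)* \leq n-h+1$;
\item in every degree, $\beta(n)$ is split injective if it creates a trivial boundary
condition, and $\gamma(n)$ is split surjective if $b \geq 2$.
\end{enumerate}
\end{thm}
\begin{proof}
The target of $\mu(n)$ has type $\mu$ and rank $n+1$, so the claims about $\mu(n)$ are
Proposition \ref{prop:Band} with $d=h$.

Given a band map $\alpha(n)$ or $\beta(n)$, attach $j$ twisted bands with
$\Pin^\pm$-structure to both source and target, along a boundary interval that they
share. This gives a commutative square. The two sides which add crosscaps are
composites of maps $\mu$ in genus at least $n$, so are bijective in the range of (i).
The remaining side is a map $\alpha(n+j)$ or $\beta(n+j)$, which for large $j$ is
bijective in this range by Proposition \ref{prop:Band}. Hence so is the given map.
Lemmas \ref{lem:Split} and \ref{lem:Closed} give the rest.
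\end{proof}

\section{Applications of homological stability}\label{sec:Applications}

The stable homology is now identified just as in \cite{RWFramed}. Let $\MT$ be the Thom
spectrum of $-\theta^*\gamma_2$, and let $\Omega^\infty_\bullet \MT$ be the union of
those components of its infinite loop space on which the Euler characteristic vanishes.

\begin{cor}\label{cor:Stable}
A non-empty moduli space $\M(F;\delta)$ has the homology of $\Omega^\infty_\bullet \MT$
in degrees $5* \leq 2g-7$ for $\theta^r$, in degrees $4* \leq n-6$ for $\Pin^+$, and in
degrees $5* \leq n-8$ for $\Pin^-$.
\end{cor}
\begin{proof}
Let $\mathcal{C}$ be the category of $2$-dimensional $\theta$-cobordisms in which every
component meets the outgoing boundary. By \cite[\S\S 5--6]{GMTW} we have
$\Omega B\mathcal{C} \simeq \Omega^\infty \MT$. Given morphisms
$Q_0 \to Q_1 \to \cdots$, put
$\Phi(P):=\operatorname{hocolim}_j \mathcal{C}(P,Q_j)$. The group-completion argument of
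\cite[\S 7]{GMTW} says that, if every morphism of $\mathcal{C}$ acts on $\Phi$ by a
homology equivalence, then $\Phi(P)$ is homology equivalent to the space of paths in
$B\mathcal{C}$ from $P$ to $Q_0$.

Using $\gamma$ we may suppose that $F$ has boundary. Let $Q_0$ be one of its boundary
circles and $P$ the union of the others. For $\Pin^\pm$, let each $Q_j \to Q_{j+1}$ be a
two-holed projective plane. For $\theta^r$, let it be a two-holed torus, which acts as a
map $\beta$ creating a trivial boundary condition followed by a map $\alpha$. Surfaces
whose outgoing boundary is $Q_j$ are connected, and any morphism acts on them by a
composite of stabilisation maps. So Theorems \ref{thm:Spin} and \ref{thm:Pin} verify the
hypothesis above. They also show that, in the stated range, $\M(F;\delta)$ has the
homology of the part of $\Phi(P)$ having the same Euler characteristic as $F$ (after
subtracting that of $Q_0 \to Q_j$). This part corresponds to a translate of
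$\Omega^\infty_\bullet \MT$.
\end{proof}

For surfaces with boundary, \eqref{eq:Groupoid} shows that each component of
$\M(F;\delta)$ is a classifying space for the stabiliser in $\Gamma(F)$ of a
$\theta$-structure. These groups therefore have the homology of $\Omega_0^\infty \MT$ in
the same ranges. For framings $\MT = \mathbf{S}^{-2}$, whose homotopy groups in positive
degrees are finite, with $\pi_1 = \pi_3^s = \bZ/24$. This gives the following, which
\cite{RWFramed} obtains for $6* \leq 2g-8$ and $g \geq 7$.

\begin{cor}
For $b \geq 1$, each framed mapping class group of $\Sigma_{g,b}$ is rationally acyclic
in degrees $5* \leq 2g-7$, and has first homology $\bZ/24$ once $g \geq 6$.
\end{cor}

\end{document}
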